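\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{keylemma}[lemma]{Key Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}

\title{A Kirchberg--Phillips theorem for weighted Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be any field. We solve the isomorphism problem for the weighted Leavitt path algebras $L_K(E,w)$ of the finite weighted graphs that satisfy a pure infiniteness condition. The class contains every weighted graph obtained by adding one or more weighted edges to a strongly connected graph that is not a single cycle. A complete invariant consists of the monoid of finitely generated projective modules, the class of the identity, and an Euler class in the free abelian group on this monoid. No sign of a determinant is needed.
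\end{abstract}

\maketitle

\section{Introduction}

Leavitt \cite{Le} constructed algebras $L_K(m,n)$ over which the free modules of ranks $m$ and $n$ are isomorphic. The Leavitt path algebras of directed graphs \cite{AA,AMP} generalise the case $m=1$. Hazrat's weighted Leavitt path algebras \cite{Ha} cover all $m$. Preusser \cite{P1} proved that $L_K(E,w)$ is isomorphic to an unweighted Leavitt path algebra exactly when $(E,w)$ satisfies a graph-theoretic Condition (LPA). This identifies the new algebras in the class. The next question is when two of the new algebras are isomorphic to each other.

For unweighted graphs the model is the Kirchberg--Phillips classification of purely infinite simple $C^*$-algebras. Abrams, Louly, Pardo and Smith \cite{ALPS}, using Franks' theorem \cite{Fr}, showed that purely infinite simple Leavitt path algebras of finite graphs are isomorphic if they have the same $K_0$, the same class of the identity and the same sign of $\det(I-A)$. The algebraic Kirchberg--Phillips question asks whether the sign can be dropped; see \cite{CH,Kh}. It can be dropped if isomorphism is weakened to homotopy equivalence \cite{CM}, and it plays no role for graphs with finitely many vertices and infinitely many edges \cite{RT}. For the graded problem see \cite{BD}. In the weighted case the monoid $V(L_K(E,w))$ was computed in \cite{P2} and studied further in \cite{GS}, and graded homomorphisms were constructed from graded $K$-theory in \cite{DHN}. These papers do not give a classification up to isomorphism.

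We obtain such a classification, over every field, for the weighted graphs satisfying Condition (KP) of Definition \ref{defKP}. None of these graphs satisfies Condition (LPA). The invariant is the triple
\[
\big(V(L_K(E,w)),\ [1],\ \chi(E,w)\big).
\]
Here $\chi(E,w)$ counts the generators minus the relations of a natural presentation of the monoid $V$, separately in each isomorphism class of modules.

Two examples show how the answer differs from the unweighted one. Let $R(k,l,n)$ have one vertex, $k\geq 2$ loops of weight $1$ and $l\geq 1$ loops of weight $n\geq 2$. Put $d=|k+l-n|$. We show that $R(k,l,n)$ and $R(k',l',n')$ give isomorphic algebras if and only if
\[
d=d',\qquad k\equiv k' \pmod d,\qquad l\equiv l'\pmod d.
\]
The pair $(V,[1])$ sees only the first two conditions. On the other hand, take the graph with two loops and its Cuntz splice, the standard test case for the sign. After one loop of weight $2$ is added to each, the algebras are isomorphic over every field.

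Our theorem does not classify all weighted Leavitt path algebras. Condition (KP) requires a vertex that emits both a weighted and an unweighted edge. In particular we do not settle the algebraic Kirchberg--Phillips question itself, and the usual graphs for $L_K(m,n)$ are not covered. For arbitrary finite weighted graphs we prove that the triple is an invariant, that it is complete after a free stabilisation, and that it detects Condition (LPA).

The proofs use several known ideas. The passage to monoid presentations rests on Bergman \cite{Be} and Preusser \cite{P2,P3}. Comparing two projective modules inside a common extension is Schofield's method for universal localisations \cite{Sc}. Recording the context in which a relation is applied is familiar from Squier complexes and diagram groups \cite{GuS}. Our moves are commutative Tietze and Andrews--Curtis transformations, and our row operations follow Franks \cite{Fr}.

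Section 2 fixes notation. Section 3 translates weighted graphs into presentations. Section 4 introduces Condition (KP). Section 5 proves that the Euler class is an invariant of the algebra. Section 6 proves completeness. Section 7 collects the main theorems and the examples.

\section{Notation}

$K$ is a field, graphs are finite, algebras are unital and modules are right modules. For an algebra $A$, $V(A)$ is the monoid of isomorphism classes of finitely generated projective modules. For a commutative monoid $M$, $\Z[M]$ is the free abelian group on the set $M$, and $x\leq x'$ means that $x+x''=x'$ for some $x''\in M$. If $Y$ is a finite set, the elements of $\N_0^Y$ are called \emph{vectors}. They are ordered coordinatewise, and $y\in Y$ is identified with a unit vector.

\section{Weighted Leavitt path algebras and presentations}

\begin{definition}
A \emph{weighted graph} $(E,w)$ is a directed graph $E=(E^0,E^1,s,r)$ with a map $w:E^1\to\N$. An edge $e$ is \emph{unweighted} if $w(e)=1$ and \emph{weighted} otherwise. The algebra $L=L_K(E,w)$ is generated by orthogonal idempotents $v\in E^0$ with sum $1$ and by elements $e_i\in s(e)Lr(e)$, $e_i^*\in r(e)Ls(e)$ for $1\leq i\leq w(e)$. At each vertex $v$ that emits an edge one imposes
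\[
\sum_{s(e)=v}e_ie_j^*=\delta_{ij}v,\qquad \sum_i e_i^*f_i=\delta_{ef}r(e)\quad(s(e)=s(f)=v).
\]
Here $i,j$ run up to the largest weight emitted by $v$, and $e_i=e_i^*=0$ for $i>w(e)$.
\end{definition}

\begin{definition}
A \emph{presentation} $H$ consists of a finite set $Y$ of \emph{generators} and a finite family $\cR$ of \emph{relations} $\rho=(P_\rho,Q_\rho)$. The two \emph{sides} $P_\rho,Q_\rho$ are nonzero vectors in $\N_0^Y$. Let $\sim$ be the congruence generated by the relations, let $M(H)=\N_0^Y/\!\sim$, and write $[a]$ for the class of $a$. The \emph{Euler class} of $H$ is the formal sum
\[
\chi(H)=\sum_{y\in Y}[y]-\sum_{\rho\in\cR}[P_\rho]\ \in\ \Z[M(H)].
\]
The \emph{row} of $\rho$ is $d_\rho=Q_\rho-P_\rho$, and $\Lambda\subseteq\Z^Y$ is the group spanned by the rows.
\end{definition}

Put $S=K^Y$ and $S^a=\bigoplus_y(yS)^{a_y}$. Let $L=L(H)$ be the algebra obtained from $S$ by adjoining universal isomorphisms $X_\rho:L^{P_\rho}\to L^{Q_\rho}$, where $L^a=S^a\otimes_SL$. Thus an $L$-module is a family of vector spaces $W_y$ together with, for each $\rho$, a linear bijection between $\bigoplus_yW_y^{Q_\rho(y)}$ and $\bigoplus_yW_y^{P_\rho(y)}$. These are the hypergraph algebras of \cite{P3}.

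\begin{theorem}[{Bergman \cite[Theorem 5.2]{Be}}]\label{thmB}
The map $[a]\mapsto[L^a]$ is an isomorphism $M(H)\to V(L(H))$.
\end{theorem}

\begin{definition}
Let $(E,w)$ be a weighted graph. For a vertex $v$ that emits an edge, let $w_1<\dots<w_k$ be the weights emitted by $v$, and put $w_0=0$. The presentation $H(E,w)$ has as generators the vertices and, for each such $v$, symbols $q^v_1,\dots,q^v_{k-1}$. With $q_0^v=q_k^v=0$, its relations are
\[
\rho^v_j=\Big(q^v_{j-1}+(w_j-w_{j-1})v,\quad q^v_j+\sum_{s(e)=v,\ w(e)=w_j}r(e)\Big)\qquad(1\leq j\leq k).
\]
We put $\chi(E,w)=\chi(H(E,w))$.
\end{definition}

The next lemma is a form of the construction in \cite{P2}.

\begin{lemma}\label{lemcorner}
Let $H=H(E,w)$ and $u=\sum_{v\in E^0}v$. There is a $K$-linear equivalence between the module categories of $L(H)$ and $L_K(E,w)$ that takes $uL(H)$ to $L_K(E,w)$.
\end{lemma}

\begin{proof}
Given spaces $W_v$ $(v\in E^0)$, fix $v$ and put $A_j=W_v^{w_j-w_{j-1}}$ and $B_j=\bigoplus W_{r(e)}$, where $e$ runs over the edges of weight $w_j$ emitted by $v$. The defining relations at $v$ amount to an identification $\bigoplus_jA_j=\bigoplus_jB_j$ under which $B_{\leq j}\subseteq A_{\leq j}$ and $A_{>j}\subseteq B_{>j}$ for all $j$. Put $N_j=A_{\leq j}\cap B_{>j}$. The modular law gives
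\[
N_{j-1}\oplus A_j=A_{\leq j}\cap B_{\geq j}=N_j\oplus B_j.
\]
This defines an $L(H)$-module with $N_j$ at $q^v_j$.

Conversely, suppose spaces $N_j$ and bijections $N_{j-1}\oplus A_j\cong N_j\oplus B_j$ are given. Composing them in order identifies $\bigoplus A_j$ with $\bigoplus B_j$, with $A_{\leq j}=B_{\leq j}\oplus N_j$ and $B_{>j}=N_j\oplus A_{>j}$. Hence $N_j=A_{\leq j}\cap B_{>j}$. So the two constructions are mutually inverse, and they respect morphisms. The resulting equivalence sends $W$ to the space $Wu$, and this functor is represented by $uL(H)$.
\end{proof}

From now on we identify $V(L_K(E,w))$ with $M(H(E,w))$. Then $[1]=[u]$.

\begin{definition}
A \emph{move} on a presentation is one of the following.
\begin{enumerate}[(M1)]
\item \emph{Expansion}: add a generator $y$ and a relation $(y,a)$, where $a$ is a nonzero vector in the old generators; or undo this.
\item \emph{Substitution}: replace one side of a relation by a vector that is congruent to it under the other relations.
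\item \emph{Reversal}: interchange the sides of a relation.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemmoves}
A move preserves $M(H)$ and $\chi(H)$. It induces a $K$-linear equivalence of module categories that is the identity on $M(H)$.
\end{lemma}

\begin{proof}
The first statement is immediate, and so is the second for (M1) and (M3). For (M2), let $B$ be the algebra of the other relations. If $P$ is replaced by $P'$, then $B^P\cong B^{P'}$. So adjoining a universal isomorphism $B^P\to B^Q$ gives the same algebra as adjoining a universal isomorphism $B^{P'}\to B^Q$.
\end{proof}

\section{The Condition (KP)}

\begin{definition}\label{defKP}
For a vertex $c$ of $(E,w)$, let $U_c$ consist of $c$ and the vertices from which $c$ can be reached along unweighted edges. We say that $(E,w)$ satisfies \emph{Condition (KP)} if there is a vertex $c$ with the following properties.
\begin{enumerate}[({KP}1)]
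\item There are two distinct closed paths of unweighted edges that are based at $c$ and meet $c$ only at their ends.
\item Every vertex can be reached from $c$.
\item For each edge $e$ there is an edge $f$ with $s(f)=s(e)$, $w(f)=w(e)$ and $r(f)\in U_c$.
\item Some vertex of $U_c$ emits a weighted edge.
\end{enumerate}
\end{definition}

\begin{remark}
(a) Suppose the unweighted edges form a strongly connected graph on $E^0$ that has at least one edge and is not a single cycle. Then (KP1)--(KP3) hold for every $c$, whatever the weighted edges are. So (KP) holds as soon as there is one weighted edge.

(b) Condition (KP) is incompatible with Condition (LPA). By (KP3) and (KP4), some weighted edge leads to $c$. By (KP1), there is a cycle at $c$ that does not contain this edge. This is forbidden by (LPA4) in \cite{P1}.
\end{remark}

For a presentation $H$, let $\cI$ be the set of vectors that are congruent to some other vector. It depends only on $\sim$.

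\begin{definition}
A presentation is \emph{rooted} at a generator $c$ if
\begin{enumerate}[(a)]
\item it has a relation $(c,Q)$ with $Q\geq 2c$,
\item every relation has a side $\geq c$,
\item $[y]\leq[c]$ for every generator $y$, and
\item the number of relations exceeds the number of minimal elements of $\cI$.
\end{enumerate}
\end{definition}

By (a) and (b), $\cI$ is then the set of vectors lying above some side of a relation, and each vector in $\cI$ is congruent to a vector $\geq 2c$.

\begin{lemma}\label{lemrooted}
If $(E,w)$ satisfies Condition (KP), then substitutions turn $H(E,w)$ into a presentation rooted at $c$.
\end{lemma}

\begin{proof}
Each $v\in U_c$ emits an unweighted edge, so $\rho_1^v$ has the form $(v,Q_v)$. In $Q_c$, replace every occurrence of every $v\in U_c\setminus\{c\}$ by $Q_v$, and repeat this $N$ times. The coefficient of $c$ becomes the number of unweighted first-return paths at $c$ of length at most $N+1$. For large $N$ this gives (a), by (KP1).

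Next treat the vertices $v\in U_c\setminus\{c\}$ in order of increasing unweighted distance to $c$. The vector $Q_v$ contains a vertex $v'$ that is closer to $c$. If $v'\neq c$, replace it by $Q_{v'}$, which by induction is now $\geq c$. By (KP3), the right side of every remaining relation contains a vertex of $U_c$, and the same substitution applies. This gives (b).

By (a), the set of $x$ with $x\leq[c]$ is closed under addition. If it contains $[v]$, then the original relations $\rho^v_1,\rho^v_2,\dots$ show in turn that it contains all $[q_j^v]$ and all $[r(e)]$ with $s(e)=v$. So (KP2) gives (c).

Substitutions change neither $\cI$ nor the number of relations, so we check (d) in $H(E,w)$. A minimal element of $\cI$ is a side. A right side lies above some $v\in U_c$, which is a left side. So every minimal element is a left side. If $v$ is as in (KP4), the left side of $\rho^v_2$ is strictly above $v$, and hence is not minimal.
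\end{proof}

\begin{lemma}\label{lemabsorb}
Let $\cR'\subseteq\cR$ and $z\in Y$. Suppose that $z$ is congruent under $\cR'$ to $z+g$, where all coordinates of $g$ are positive. Then two vectors $a,b\geq z$ are congruent under $\cR'$ if and only if $a-b$ lies in the span of the rows of $\cR'$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, pass from $a$ to $a+Ng$. For large $N$, any prescribed finite sequence of rows can be added or subtracted by applying the relations. So we reach $b+Ng$, and then $b$.
\end{proof}

In a rooted presentation the lemma applies with $z=c$ and $\cR'=\cR$. Therefore
\begin{equation}\label{eqM}
M(H)=(\N_0^Y\setminus\cI)\ \sqcup\ \Z^Y/\Lambda .
\end{equation}

\section{Invariance of the Euler class}

Let $W\neq0$ be a finitely generated projective module over a $K$-algebra. A \emph{splitting} of $W$ is an unordered pair of nonzero complementary submodules.

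\begin{definition}
Let $\cZ(W)$ be the $\Q$-vector space of pairs $(\kappa,b)$ of the following kind. The map $\kappa:\Aut(W)\to\Q$ is a homomorphism that vanishes on $K^\times$. The map $b$ is a $\Q$-valued function on splittings such that
\[
b(\gamma\Delta)=b(\Delta)+\kappa(\gamma),\qquad b\{W_1\oplus W_2,W_3\}=b\{W_1,W_2\oplus W_3\}
\]
for all $\gamma\in\Aut(W)$, all splittings $\Delta$, and all decompositions of $W$ into three nonzero summands.
\end{definition}

This space is preserved by $K$-linear Morita equivalences. We compute its dimension for $L=L(H)$, where $H$ is an arbitrary presentation. For the rest of this section, fix such an $L$ and a nonzero finitely generated projective $L$-module $W$.

A \emph{frame of type $a$} is an isomorphism $\theta:L^a\to W$. Its \emph{basis} is the $S$-submodule $\theta(S^a)$. Frames exist by Theorem \ref{thmB}. A frame is \emph{adapted} to a splitting if each of its summands $\theta(yL)$ lies in one of the two members.

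We work in the category of objects $Z$ that consist of an $S$-module $Z_S$, vector spaces $Z_\rho$ $(\rho\in\cR)$, and linear maps
\[
\alpha_\rho:Z_\rho\to\Hom_S(S^{P_\rho},Z_S),\qquad\beta_\rho:Z_\rho\to\Hom_S(S^{Q_\rho},Z_S).
\]
This is the category of representations of a finite quiver. The objects with all $Z_\rho=0$ are the $S$-modules, and they are projective. The $L$-modules form the full subcategory of objects for which all $\alpha_\rho$ and $\beta_\rho$ are bijective, the action being determined by $\alpha_\rho(\xi)=\beta_\rho(\xi)X_\rho$.

Let $D_\rho$ be the indecomposable projective object with $\Hom(D_\rho,Z)=Z_\rho$. Its $S$-part is $S^{P_\rho}\oplus S^{Q_\rho}$ and its $\rho$-part is $K$. We call the objects
\[
T_\rho=D_\rho/S^{P_\rho},\qquad T'_\rho=D_\rho/S^{Q_\rho}
\]
\emph{bricks}. We have $\Hom(T_\rho,Z)=\ker\alpha_\rho$ and $\Ext^1(T_\rho,Z)=\coker\alpha_\rho$, and likewise for $T'_\rho$ and $\beta_\rho$. So the $L$-modules are exactly the objects on which $\Hom$ and $\Ext^1$ from all bricks vanish. Every proper subobject of a brick is an $S$-module. Each brick has endomorphism ring $K$, and there are no nonzero maps between different bricks. By \cite[1.2]{Ri}, the category $\cF$ of finite iterated extensions of bricks is therefore closed under kernels, images and cokernels.

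A \emph{lattice} is a finite-dimensional subobject $Z\subseteq W$ that contains a basis $U$ with $Z/U\in\cF$.

\begin{lemma}\label{lemlattice}
Every finite-dimensional subobject of $W$ lies in a lattice. If a lattice $Z$ contains a basis $U'$, then $Z/U'\in\cF$. If $Z\subseteq Z'$ are lattices, then $Z'/Z\in\cF$.
\end{lemma}

\begin{proof}
Let $U$ be any basis. Starting with $Z^0=U$, form the universal extensions
\[
0\to Z^n\to Z^{n+1}\to\bigoplus_TT\otimes_K\Ext^1(T,Z^n)\to0,
\]
where $T$ runs over the bricks. Then $\Hom(T,Z^n)=0$, and $\Ext^1(T,Z^n)\to\Ext^1(T,Z^{n+1})$ is zero. So $\bigcup Z^n$ is an $L$-module. Every map from $U$ to an $L$-module extends uniquely to it. Hence $\bigcup Z^n=U\otimes_SL=W$. This proves the first assertion, with $U$ prescribed.

Now let $Z/U\in\cF$ and $U'\subseteq Z$. Choose $Z\subseteq Z'\subseteq Z''$ with $Z'/U'\in\cF$ and $Z''/U\in\cF$. Then $Z''/Z\in\cF$, so $Z/U'=\ker(Z'/U'\to Z''/Z)$ lies in $\cF$. The third assertion follows from the second.
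\end{proof}

A \emph{good filtration} of a lattice is a finite filtration each of whose factors is a brick or an $S$-module, possibly zero. Choose an $S$-linear lift of each $S$-module factor. By induction along the filtration, maps from a term of the filtration to an $L$-module correspond bijectively to $S$-linear maps on the lifts contained in that term. This has three consequences.
\begin{itemize}
\item The sum of all the lifts is a basis of $W$. We call it \emph{a basis of the filtration}.
\item Each term lies in the $L$-submodule generated by the lifts that it contains.
\item Two choices of lifts differ by a block unitriangular automorphism of $W$.
\end{itemize}

Let $F^1,\dots,F^k$ be good filtrations of a lattice $Z$. For a point $p$ of the corresponding $k$-dimensional grid, put $Z(p)=\bigcap_iF^i_{p_i}$. A monotone path from the origin to the top corner gives a good filtration, because each of its factors embeds in a factor of some $F^i$.

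Consider a unit square in directions $i,j$, with lowest corner $p$ and highest corner $p'$. The object $B=Z(p')/Z(p)$ embeds in $N_i\oplus N_j$, where $N_i$ and $N_j$ are the relevant factors of $F^i$ and $F^j$. We call the square a \emph{flip at $\rho$} if $N_i,N_j$ are $T_\rho,T'_\rho$ in some order, $\dim B_\rho=1$, and $B$ maps onto both. A flip is \emph{critical} if $Z(p)=0$ and $Z(p')$ generates the $L$-module $W$.

\begin{lemma}\label{lemsquare}
Let $F,F'$ be the filtrations of two monotone paths that differ only by passing on different sides of one square.
\begin{enumerate}[(a)]
\item If the square is not a flip, then each brick occurs equally often in $F$ and $F'$. Moreover, some good filtration shares a basis with $F$ and shares a basis with $F'$.
\item If the square is a flip at $\rho$, then inside $B$ one path has the factors $S^{P_\rho},T_\rho$ and the other has the factors $S^{Q_\rho},T'_\rho$. They have bases given by frames $\theta\circ(X_\rho\oplus1)$ and $\theta$, where $\theta:L^{Q_\rho}\oplus L^a\to W$. The flip is critical if and only if $a=0$.
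\end{enumerate}
\end{lemma}

\begin{proof}
Outside $B$ we use the same lifts for both paths.

(a) If $\sum_\rho\dim B_\rho$ is $0$ or $2$, then $B$ is an $S$-module or a sum of two bricks, and the claim is clear. Otherwise $\bigoplus_\rho B_\rho$ is spanned by one element $\xi$. Since the square is not a flip, the nonzero components of $\xi$ lie in isomorphic bricks. So $\xi$ generates a brick $T$, and $B$ is the direct sum of $T$ and an $S$-module. Each path passes either through $T$ or through a complement of $T$. In both cases it shares a basis with the filtration through $T$.

(b) A generator $\xi$ of $B_\rho$ has two nonzero components, so $B\cong D_\rho$. Lift $\xi$ to $\tilde\xi\in Z(p')_\rho$. Then $\alpha_\rho(\tilde\xi)$ lifts $S^{P_\rho}$, $\beta_\rho(\tilde\xi)$ lifts $S^{Q_\rho}$, and $\alpha_\rho(\tilde\xi)=\beta_\rho(\tilde\xi)X_\rho$. This gives the frames.

If $a=0$, all nonzero factors outside $B$ are bricks. Then $Z(p)=0$, because $W$ contains no brick, and $Z(p')$ contains a basis. Conversely, if $Z(p)=0$, then $Z(p')$ lies in $\theta(L^{Q_\rho})$. It can generate $W$ only if $a=0$.
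\end{proof}

Let $(\epsilon_\rho)$ be the standard basis of $\Z^{\cR}$. Give a square in the ordered directions $(i,j)$ the \emph{value} $\epsilon_\rho$ if it is a critical flip with $N_i=T_\rho$, the value $-\epsilon_\rho$ if it is a critical flip with $N_i=T'_\rho$, and the value $0$ otherwise. Let $\omega(F^1,F^2)$ be the sum of the values of all squares in the grid of $F^1,F^2$.

\begin{lemma}\label{lemcube}
$\omega(F^1,F^2)+\omega(F^2,F^3)=\omega(F^1,F^3)$.
\end{lemma}

\begin{proof}
Consider a unit cube in the three-dimensional grid. Fix a monotone path from the origin to its lowest corner, and one from its highest corner to the top. The six ways through the cube give a cycle of six good filtrations. Passing round this cycle crosses each face once, compatibly with the boundary orientation.

For each of these filtrations, let $n\in\Z^{\cR}$ count the factors $T'_\rho$. The type of its bases is
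\[
a(n)=\underline{\dim}\,Z_S-\sum_\rho\big(n_\rho P_\rho+(\dim Z_\rho-n_\rho)Q_\rho\big).
\]
By Lemma \ref{lemsquare}, only flips change $n$. A flip from $n$ to $n+\epsilon_\rho$ is critical exactly when $a(n)=P_\rho$. A flip at $\rho$ needs both $T_\rho$ and $T'_\rho$ among the three factors belonging to the cube, so at most one $\rho$ occurs. Thus $n$ makes a closed walk on a line. It traverses each edge equally often in the two directions, so the oriented values of the six faces add up to zero.

Now sum over all cubes. The interior faces cancel. On the three bottom faces of the grid all $Z(p)$ are zero, and the three top faces are the grids of the three pairs of filtrations.
\end{proof}

\begin{keylemma}\label{lemomega}
There is a $\Z^{\cR}$-valued function $\omega(\theta,\theta')$ on pairs of frames such that
\begin{enumerate}[(a)]
\item it depends only on the two bases, and is invariant under $\Aut(W)$;
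\item $\omega(\theta,\theta')+\omega(\theta',\theta'')=\omega(\theta,\theta'')$;
\item $\omega(\theta,\theta')=0$ if $\theta$ and $\theta'$ are adapted to a common splitting;
\item $\omega(\theta X_\rho,\theta)=\epsilon_\rho$ if $\theta$ has type $Q_\rho$.
\end{enumerate}
\end{keylemma}

\begin{proof}
Choose a lattice $Z$ containing the two bases $U,U'$. By Lemma \ref{lemlattice}, $Z$ has good filtrations $F,F'$ that begin with $U,U'$ and continue with bricks. Put $\omega(\theta,\theta')=\omega(F,F')$.

If two such filtrations begin with the same basis $U$, every flip between them has $Z(p)\supseteq U\neq0$, and so is not critical. By Lemma \ref{lemcube}, the choice of $F,F'$ is therefore irrelevant. If $Z$ is enlarged, append the same chain with brick factors to $F$ and $F'$. A new square either has $Z(p)\supseteq Z$, or has $B$ mapping to zero in one of the two factors. So the choice of $Z$ is irrelevant too. Now (a) is clear, and (b) follows from Lemma \ref{lemcube}.

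For (c), let $W=W_1\oplus W_2$ be the splitting. Choose $Z$ and all terms of $F,F'$ to be direct sums of subobjects of $W_1$ and $W_2$. At a critical flip, $Z(p')\cong D_\rho$ is indecomposable. It would lie in $W_1$ or in $W_2$, and could not generate $W$.

For (d), let $\xi\in W_\rho$ correspond to $\theta$, and let $U$ be the basis of $\theta$. The map $D_\rho\to W$ given by $\xi$ induces a nonzero map from $T'_\rho$ to $Z/U\in\cF$, for a large lattice $Z$. Such a map is injective. So $D_\rho$ is itself a lattice. Its filtrations through $S^{P_\rho}$ and $S^{Q_\rho}$ have exactly one flip, and it has value $\epsilon_\rho$.
\end{proof}

\begin{theorem}\label{thmchi}
The coefficient of $x=[W]$ in $\chi(H)$ is $1-\dim\cZ(W)$. Hence $K$-linear Morita equivalences preserve the Euler class.
\end{theorem}

\begin{proof}
Let $Y_x$ and $\cR_x$ be the sets of generators and relations of class $x$. Let $\cZ'$ be the space of $\Q$-valued functions $h$ on frames such that
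\begin{enumerate}[(i)]
\item $h(\gamma\theta)=h(\theta)+\kappa(\gamma)$ for a homomorphism $\kappa:\Aut(W)\to\Q$ that vanishes on $K^\times$, and
\item $h$ takes the same value on any two frames adapted to a common splitting.
\end{enumerate}

Each $h$ defines a pair $(\kappa,b)\in\cZ(W)$, by evaluation on adapted frames. Conversely, given $(\kappa,b)$, the identity for three summands shows that $b$ is constant on the splittings to which a given frame is adapted. This determines $h$ on the frames with at least two summands. The other frames form one free $\Aut(W)$-orbit for each $y\in Y_x$, and on each orbit $h$ is determined up to an arbitrary constant. Thus $\cZ'\to\cZ(W)$ is onto, with kernel of dimension $|Y_x|$.

It remains to prove that $\dim\cZ'=1+|\cR_x|$. Fix a frame $\theta_0$ and consider the map
\[
h\longmapsto\Big(h(\theta_0),\ \big(h(\theta)-h(\theta X_\rho)\big)_{\rho\in\cR_x}\Big).
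\]
In the $\rho$-component, $\theta$ is any frame of type $Q_\rho$; by (i) the choice does not matter. By Key Lemma \ref{lemomega}, the constants and the coordinates of $\omega(\theta_0,\cdot)$ lie in $\cZ'$. They show that the map is onto.

Suppose that $h$ is in the kernel. A transvection $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ with respect to a splitting has finite order in positive characteristic, and is conjugate to its square in characteristic zero. So $\kappa$ vanishes on transvections. Rescaling the summands of a frame does not change $h$, by (ii), or by (i) if there is only one summand. It follows that $h(\theta)$ depends only on the basis of $\theta$, and that $h$ is constant on the bases of a good filtration.

Any two bases belong to good filtrations of a common lattice. These filtrations are joined by a sequence of square crossings. By Lemma \ref{lemsquare}(a), $h$ does not change at a square that is not a flip. By (ii) it does not change at a noncritical flip. By assumption it does not change at a critical flip. So $h$ is constant, and hence zero.
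\end{proof}

\section{Completeness of the invariant}

An \emph{engine} is a relation $(z,z+g)$, where $z\in Y$ and all coordinates of $g$ are positive. It \emph{drives} the presentation if every relation has a side $\geq z$.

\begin{lemma}\label{lemengine}
Let $H$ be rooted at $c$ and contain a relation $(z,c)$, where $z\neq c$ is a generator. Then substitutions turn $H$ into a presentation driven by an engine $(z,z+g)$.
\end{lemma}

\begin{proof}
We have relations $\rho=(c,2c+a)$ and $\sigma=(z,c)$. Substituting each into the other, we successively obtain
\[
\rho=(c,\ c+z+a),\qquad\sigma=(z,\ c+2z+2a),\qquad\rho=(c,\ 2c+2z+3a).
\]
Let $Y'$ be the set of generators that occur in some vector congruent to $c$ without the use of $\sigma$. Because of $\rho$, one can pass from $c$, without $\sigma$, to a vector above any given vector supported on $Y'$. So if one side of a relation other than $\sigma$ is supported on $Y'$, then the other side is too. Both sides of $\sigma$ are supported on $Y'$. Hence every vector congruent to $c$ is supported on $Y'$, and property (c) of rooted presentations gives $Y'=Y$.

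We may therefore replace the $c$ on the right of $\sigma$ by a vector with all coordinates positive. This makes $\sigma$ an engine. Finally, apply $\rho$ to a side $\geq c$ of each remaining relation.
\end{proof}

Suppose that $H$ is driven by $(z,z+g)$ and has at least three relations. For each minimal element $\mu\neq z$ of $\cI$, choose a relation with side $\mu$, and write it as $(\mu,Q)$. Then $Q\geq z$, so different $\mu$ give different relations, and none of them is the engine. Call the relations other than these and the engine \emph{spare}. If a side of a spare relation is not $\geq z$, it lies above some $\mu$, and a substitution makes it $\geq z$.

We thus obtain a \emph{standard form}, in which both sides of every spare relation are $\geq z$. The number of spare relations is the number of relations minus the number of minimal elements of $\cI$. Moreover,
\begin{equation}\label{eqchi}
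\chi(H)=\sum_{y\in Y}[y]-\sum_{\mu\text{ minimal in }\cI}[\mu]-\sum_{\rho\text{ spare}}[P_\rho].
\end{equation}

Every class in $\Z^Y/\Z g$ contains vectors $\geq z$, and any two such vectors are congruent under the engine. So, up to moves, the right side of a non-engine relation matters only modulo $g$, and so does the left side of a spare relation. With this understanding, moves perform the following operations on distinct non-engine relations $\rho,\sigma$.
\begin{enumerate}[(O1)]
\item Add $\pm d_\sigma$ to the right side of $\rho$, and hence to $d_\rho$.
\item If $\rho$ is spare, add any element of $\Lambda$ to both its sides.
\item If $\rho$ is spare, replace $d_\rho$ by $-d_\rho$ and keep the left side.
\end{enumerate}
Operation (O1) is a substitution, by Lemma \ref{lemabsorb}. The same lemma gives (O2) for the elements $\pm d_\sigma$. To add $d_\rho$ to both sides of $\rho$, proceed in four steps: change $d_\sigma$ to $d_\sigma+d_\rho$; add this row to both sides of $\rho$; change it back to $d_\sigma$; subtract $d_\sigma$ from both sides of $\rho$. Operation (O3) is a reversal followed by (O2). It is the reason why no determinant appears in the classification.

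\begin{keylemma}\label{lemsame}
Let $H,H'$ have the same generators, the same congruence and the same Euler class. Suppose that both are driven by the same engine $(z,z+g)$, that $\Lambda/\Z g$ is torsion-free, and that $H$ has at least three relations, one of which is spare. Then $H$ and $H'$ are related by substitutions and reversals.
\end{keylemma}

\begin{proof}
The congruence determines $\cI$ and $\Lambda$. Put both presentations in standard form. By \eqref{eqchi}, their spare relations can be matched so that the classes agree. By (O2) we may assume that matched relations have equal left sides. Match the other relations by their minimal elements $\mu$.

Let $m$ be the number of non-engine relations. Their rows form two generating $m$-tuples of the free abelian group $\Lambda/\Z g$. A surjection from $\Z^m$ onto a free abelian group splits, so the two tuples differ by an element of $\mathrm{GL}_m(\Z)$. This group is generated by (O1) and (O3).
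\end{proof}

\begin{theorem}\label{thmmoves}
Let $H,H'$ be rooted presentations, and let $f:M(H)\to M(H')$ be an isomorphism that takes $\chi(H)$ to $\chi(H')$. Then $f$ is induced by a finite sequence of moves.
\end{theorem}

\begin{proof}
Let $c,c'$ be the roots. Expand $H$ by a relation $(z,c)$ and $H'$ by a relation $(z',c')$. An expansion $(y,a)$ with $a\geq c$ adds one relation and one minimal element of $\cI$, so it keeps a presentation rooted. We proceed in three steps.

\smallskip\noindent\textbf{Step 1: common generators.}
The irreducible elements of $M(H)$ are exactly the generators outside $\cI$. So $f$ matches these with the corresponding generators of $H'$, and we identify matched generators.

The classes that meet $\cI$ are those $x$ for which $x=x+x'$ with some $x'\neq0$, so $f$ respects them. For each remaining generator $y'$ of $H'$, we can therefore choose a vector $a\geq c$ with $f[a]=[y']$, and expand $H$ by $(y',a)$. Expand $H'$ in the same way by the remaining generators of $H$.

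The two presentations now have the same generators and the same congruence, and $f$ has become the identity. The rows of the expansions of $H$ by $z,c',z'$ are linearly independent. So $\Lambda$ has rank at least $3$.

\smallskip\noindent\textbf{Step 2: a common engine.}
By Lemma \ref{lemengine}, we may assume that $H$ is driven by $(z,z+g)$ and $H'$ by $(z',z'+g')$. Since $\Lambda$ has rank at least $3$, there is a surjection $\varphi:\Lambda\to\Z$ with $\varphi(g)=\varphi(g')=0$. Choose $g''\in\Lambda$ with $\varphi(g'')=1$. Adding a multiple of $g$, we make all coordinates of $g''$ positive.

Put $H$ in standard form. The generator $c$ is a minimal element of $\cI$ different from $z$ and $z'$. Let $\rho$ be the relation chosen for $c$. By (O1) and the Euclidean algorithm, we can arrange that $\varphi(d_\rho)=1$ and that $\varphi$ vanishes on all other rows. These other rows, including $g$, then span $\ker\varphi$. So further operations (O1) turn $\rho$ into $(c,c+g'')$.

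The old engine has a side $\geq c$. Applying it to the other relations gives each of them a side $\geq c$. Thus $H$ is now driven by $(c,c+g'')$. The same argument applies to $H'$.

\smallskip\noindent\textbf{Step 3: conclusion.}
The group $\Lambda/\Z g''\cong\ker\varphi$ is torsion-free. Substitutions and reversals preserve property (d) of rooted presentations, so there is a spare relation. By Lemma \ref{lemmoves}, the Euler classes still agree. Key Lemma \ref{lemsame} finishes the proof.
\end{proof}

\section{Summary}

In the next two theorems we write $A=L_K(E,w)$ and $A'=L_K(E',w')$.

\begin{theorem}\label{thmmain}
Let $K$ be any field, and let $(E,w)$ and $(E',w')$ satisfy Condition (KP). The following are equivalent.
\begin{enumerate}[(i)]
\item $A$ and $A'$ are isomorphic as $K$-algebras.
\item $A$ and $A'$ are isomorphic as rings.
\item There is an isomorphism $V(A)\to V(A')$ that takes $[1]$ to $[1]$ and $\chi(E,w)$ to $\chi(E',w')$.
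\end{enumerate}
Moreover, $A$ and $A'$ are Morita equivalent if and only if (iii) holds without the condition on $[1]$. In particular, neither relation depends on the field.
\end{theorem}

\begin{proof}
Let $f:V(A)\to V(A')$ be an isomorphism that preserves the Euler class. By Lemma \ref{lemrooted}, Theorem \ref{thmmoves} and Lemmas \ref{lemcorner} and \ref{lemmoves}, it is induced by a $K$-linear Morita equivalence. If $f[1]=[1]$, this equivalence takes $A$ to a module isomorphic to $A'$. Passing to endomorphism algebras gives (i).

Conversely, consider any Morita equivalence, not necessarily $K$-linear. If $W$ has a splitting, then scalars fix it, so the requirement $\kappa(K^\times)=0$ in the definition of $\cZ(W)$ is automatic. By Theorem \ref{thmchi}, the equivalence preserves the coefficient of $\chi$ at $[W]$. An irreducible class is a generator outside $\cI$, and its coefficient is $1$ on both sides. So $\chi$ is preserved, and (ii) implies (iii).
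\end{proof}

\begin{example}
Let $R(k,l,n)$ be as in the introduction. Its presentation has the generators $v,q$ and the relations $(v,\,q+kv)$ and $(q+(n-1)v,\,lv)$. By \eqref{eqM}, the monoid is $\N_0q\sqcup\Z/d\Z$, where $d=|k+l-n|$. The class $[1]=[v]$ is the generator $1$ of $\Z/d\Z$, and $q$ acts on $\Z/d\Z$ as translation by $1-k$. The Euler class is $[q]-[lv]$. Theorem \ref{thmmain} gives the criterion stated in the introduction.

For instance, $R(2,2,2)$ and $R(2,3,3)$ have the same pair $(V,[1])$. Their algebras are not even Morita equivalent, since $[lv]$ is the neutral element of $\Z/2\Z$ for the first graph and not for the second.
\end{example}

\begin{example}
Let $(E,w)$ have the vertices $v,u_1,u_2$. Let its unweighted edges have the adjacency matrix
\[
\begin{pmatrix}2&1&0\\1&1&1\\0&1&1\end{pmatrix},
\]
and let there be one further loop, of weight $2$, at $v$. This is the Cuntz splice of $R(2,1,2)$. The rows $q+v+u_1$, $v+u_2$, $u_1$ and $-q$ span $\Z^4$. So both graphs have the monoid $\N_0q\sqcup\{\infty\}$, with $[1]=\infty$ and $\chi=[q]-\infty$. Their algebras are isomorphic over every field.
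\end{example}

We finish with two statements that need no hypothesis on the finite weighted graphs. For nonzero $x_1,\dots,x_n\in V(A)$, let $A\langle x_1,\dots,x_n\rangle$ be obtained from $A$ by adjoining a universal automorphism of a module of class $x_i$, for each $i$. In terms of presentations this adds relations $(P_i,P_i)$ with $[P_i]=x_i$. It leaves the monoid unchanged.

\begin{theorem}
Let $f:V(A)\to V(A')$ be an isomorphism with $f[1]=[1]$. Then $f$ preserves the Euler class if and only if, for some $x_1,\dots,x_n$, it is induced by a $K$-algebra isomorphism
\[
A\langle x_1,\dots,x_n\rangle\cong A'\langle f(x_1),\dots,f(x_n)\rangle.
\]
\end{theorem}

\begin{proof}
The stabilisation subtracts the formal sum of the $x_i$ from $\chi$. So such an isomorphism forces $f$ to preserve $\chi$, by Theorem \ref{thmchi}.

Conversely, use $f$ to expand each presentation by the generators of the other. We obtain two families $\cR,\cR'$ that define the same congruence on the same generators. Substitutions turn $\cR\sqcup\cR'$ into $\cR$ together with the relations $(P_\sigma,P_\sigma)$, $\sigma\in\cR'$. They also turn it into $\cR'$ together with the relations $(P_\rho,P_\rho)$, $\rho\in\cR$. Equality of the Euler classes says that the multisets of the $[P_\rho]$ and of the $[P_\sigma]$ agree. Now apply Lemma \ref{lemmoves}.
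\end{proof}

\begin{theorem}
A finite weighted graph $(E,w)$ satisfies Condition (LPA) if and only if all coefficients of $\chi(E,w)$ are nonnegative.
\end{theorem}

\begin{proof}
By \cite{P1}, Condition (LPA) holds if and only if $L_K(E,w)$ is isomorphic to the Leavitt path algebra of a row-finite graph. Such a graph is finite, because the algebra is unital. The Euler class of an unweighted graph is the sum of the classes of its sinks. So Theorem \ref{thmchi} gives one implication.

Suppose that all coefficients are nonnegative. For each nonzero class $x$, form an undirected multigraph as follows. Its nodes are the generators of class $x$, together with one node $*$ standing for all other vectors of class $x$, if there are any. Its edges are the relations of class $x$. This multigraph is connected, and it has no more edges than generator nodes. So it is a tree if $*$ is present, and otherwise it has at most one cycle. In both cases the edges can be assigned injectively to incident generator nodes.

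After reversals, the left sides of the relations of $H(E,w)$ are therefore distinct generators. This means that $L(H(E,w))$ is the Leavitt path algebra of a finite graph. By Lemma \ref{lemcorner}, $L_K(E,w)$ is a corner of it. Every nonzero corner of the Leavitt path algebra of a finite graph is again such an algebra \cite{AN}.
\end{proof}

\end{document}
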